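\documentclass[11pt]{article}

\title{Simple Sparse Regular Expression Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\follow}{\mathsf{follow}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\lca}{\mathsf{lca}}
\newcommand{\tops}{\mathsf{top}}
\newcommand{\home}{\mathsf{home}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\maketitle

\begin{abstract}
Regular expression matching asks whether a string $Q$ of length $n$ belongs to the language of a regular expression $R$ with $m$ positions. The \emph{density} $\Delta$ of an instance is the total number of active states when the position automaton of $R$ is run on $Q$. Bille and G{\o}rtz [SODA 2024] solved the problem in $O(m)$ space and
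$$O\left(\Delta \log\log \frac{nm}{\Delta} + n + m\right)$$
time.

We give a short proof of their theorem. For each character we precompute a directed graph whose size is linear in the number of occurrences of that character. A step of the simulation then consists of one predecessor query per active state and a single graph search. The construction rests on one property of the position automaton: across the boundary of a subexpression, a state has either all of the possible transitions or none of them.
\end{abstract}

\section{Introduction}
Regular expressions describe sets of strings by means of concatenation ($\odot$), union ($\mid$), and Kleene star ($^\ast$). In the matching problem we receive an expression $R$ with $m$ occurrences of characters, called \emph{positions}, and a string $Q$ of length $n$, and we must decide whether $R$ generates $Q$. Thompson~\cite{Thompson} solved the problem in $O(nm)$ time by simulating a nondeterministic automaton. Later algorithms save polylogarithmic factors (see~\cite{BG2026} for a recent one), and Backurs and Indyk~\cite{BI} showed that a polynomial saving would refute the orthogonal vectors hypothesis.

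Bille and G{\o}rtz~\cite{BG} proved that one can do much better when the simulation keeps few states active. In this paper we obtain their bound by a simpler algorithm with a much shorter analysis.

\subsection{Density and State-Set Transitions}
The \emph{position automaton}~\cite{Glushkov, MY} of $R$ has a start state $0$ and one state for each position. For a set of states $S$ and a character $\alpha$, the \emph{state-set transition} $\delta(S,\alpha)$ consists of the states entered from $S$ by a transition labeled $\alpha$. Running the automaton on $Q$ produces the sets $S_0=\{0\}$ and $S_i=\delta(S_{i-1},Q[i])$, and the \emph{density} is
$$\Delta=\sum_{i=0}^n |S_i| \leq nm+1 .$$
To match in time close to $\Delta$, we want to compute $\delta(S,\alpha)$ in time close to $|S|+|\delta(S,\alpha)|$. There are two obstacles. The automaton may have $\Theta(m^2)$ transitions, so we cannot store it. Moreover, the sets $\delta(p,\alpha)$ for $p\in S$ may overlap heavily, so we cannot list them one at a time.

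\subsection{Results}
We give a new proof of the main theorem of~\cite{BG}.

\begin{theorem}[Bille and G{\o}rtz]\label{thm:main}
Whether a string $Q$ of length $n$ matches a regular expression $R$ with $m$ positions can be decided using $O(m)$ space and
$$O\left(\Delta \log\log \frac{nm}{\Delta} + n + m\right)$$
time.
\end{theorem}

As in~\cite{BG}, the theorem follows from a data structure for a single step.

\begin{theorem}\label{thm:step}
A regular expression with $m$ positions can be preprocessed in $O(m)$ time and space so that, for any character $\alpha$ and any nonempty set of states $S$ listed in any order, $\delta(S,\alpha)$ can be listed in time
$$O\left(|S|\log\log\frac{m}{|S|}+|\delta(S,\alpha)|\right).$$
\end{theorem}

The corresponding structure in~\cite{BG} has the same bounds, but it takes and returns sorted lists. Ours neither needs nor maintains an order.

\subsection{Techniques}
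The algorithm of~\cite{BG}, which is the only previous one we know with this bound, builds a tree from the current state set in every step. It searches each segment of that tree for the concatenations and the stars that contribute to the output, with a separate procedure and correctness proof for each operator. It then cuts the overlapping contributions into disjoint intervals and reports these by range minimum queries.

We move the structural work to the preprocessing. Every position outside a subexpression has transitions either to the whole $\first$ set of the subexpression or to none of its positions, and a similar statement holds for the transitions that leave it. Once we have this property and constant-time membership tests, the operators play no further role.

Suppose that $\alpha$ occurs $m_\alpha$ times. We use the property to find $O(m_\alpha)$ sets of positions such that every set $\delta(p,\alpha)$ is the union of at most two of them, and each of them is in turn a singleton or the union of at most two earlier ones. We store these unions as a directed graph. A search in the graph computes $\delta(S,\alpha)$, and its visited marks take care of all overlaps. The tree built from $S$, its segments, the first label queries, the interval partition, and the range reporting of~\cite{BG} are not needed.

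\subsection{Related Work}
The closest precursor of our data structure is the algorithm of Groz, Maneth, and Staworko~\cite{GMS, GM} for \emph{deterministic} expressions, where $|\delta(p,\alpha)|\leq 1$. They restrict the parse tree to one character at a time, obtaining \emph{skeletons} (see also Boja\'nczyk and Parys~\cite{BP}), and choose among a few candidate positions stored there with a constant-time test for transitions. We use the same skeletons and the same test, and our sets $\In$ and $\Out$ are set-valued counterparts of their candidates.

Linear-size representations of the position automaton by shared unions are due to Chang and Paige~\cite{CP} and to Ponty, Ziadi, and Champarnaud~\cite{PZC}. Chang and Paige search such a representation to list the successors of $S$ over all characters together, which may be far more than $\delta(S,\alpha)$. The all-or-nothing property is implicit in these representations, and cuts of this kind are the \emph{splits} of Cunningham~\cite{Cunningham}.

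From Bille and G{\o}rtz~\cite{BG}, whose preprocessing also builds the skeletons, we keep three ideas: charging work to lowest common ancestors of input and output states, bucketing the universe for batches of predecessor queries, and summing over the steps by concavity. We prove each of these where we use it, and we assume no lemma of~\cite{BG}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cuts} proves the all-or-nothing property. Section~\ref{sec:skeleton} applies it to a single character. Section~\ref{sec:search} presents the graph and the search. Section~\ref{sec:batch} handles the predecessor queries and concludes Theorems~\ref{thm:main} and~\ref{thm:step}.

\section{Regular Expressions, Automata, and Basic Tools}\label{sec:prelim}

\paragraph{Conventions}
We work on a word RAM and assume $n,m\geq 1$. So that the bounds make sense for small arguments, $\log\log x$ stands for
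$$\lambda(x)=\log_2\log_2(x+4).$$
For $x\geq 0$ this function is increasing, concave, and at least $1$, and both $\lambda(2x)$ and $\lambda(x^2)$ are at most $\lambda(x)+1$. As is implicit in~\cite{BG}, the parse tree of $R$ has $O(m)$ nodes, and characters can index a table of size $O(m)$. (For a larger alphabet, replace this table by a perfect hash table~\cite{FKS}, built in $O(m)$ expected time.)

\paragraph{Regular Expressions}
We view an expression as its parse tree. A leaf holds a character or $\epsilon$, and an internal node is a binary $\odot$-node, a binary $\mid$-node, or a unary $\ast$-node. Every node counts as its own ancestor and descendant. To treat the start state like any other state, we replace $R$ by $\#\odot R$ for a new character $\#$. The \emph{positions} are the leaves that hold characters, numbered $0,\ldots,m$ from left to right. We write $\Pos(v)$ for the interval of positions that descend from a node $v$, and $\Pos_\alpha$ for the set of \emph{$\alpha$-positions}, i.e., those that hold $\alpha$.

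A node is \emph{nullable} if its subexpression generates $\epsilon$. The sets $\first(v)$ and $\last(v)$ are $\{v\}$ for a position $v$ and are empty for an $\epsilon$-leaf. For an internal node, each is the union of the corresponding sets of the children, with two exceptions at a $\odot$-node: $\first(v)$ omits the right child if the left child is not nullable, and $\last(v)$ omits the left child if the right child is not nullable. A subexpression without positions is nullable, so the largest position of $\Pos(v)$, if there is one, lies in $\last(v)$.

\paragraph{The Position Automaton}
We use the textbook description~\cite[Section~3.9]{ASU}. A $\odot$-node with left child $u$ and right child $w$ \emph{generates} the pairs in $\last(u)\times\first(w)$, and a $\ast$-node with child $u$ generates the pairs in $\last(u)\times\first(u)$. Let $\follow(p)$ be the set of all $q$ such that some node generates $(p,q)$. The states of the automaton are the positions, the start state is $0$, the accepting states form the $\last$ set of the root, and
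$$\delta(p,\alpha)=\follow(p)\cap\Pos_\alpha, \qquad \delta(S,\alpha)=\bigcup_{p\in S}\delta(p,\alpha).$$
The string $Q$ matches the original expression iff $S_n$ contains an accepting state.

\paragraph{Basic Tools}
We need two standard data structures, both of which are also used in~\cite{BG}.
\begin{itemize}
\item A tree can be preprocessed in linear time and space so that the lowest common ancestor $\lca(u,v)$ of two nodes is found in constant time~\cite{HT, BFC}.
\item A sorted list of $t$ integers from $\{0,\ldots,U-1\}$ can be preprocessed in $O(t)$ time and space so that the \emph{predecessor} of $x$, i.e., the last entry that is at most $x$, is located in $O(\lambda(U))$ time~\cite{Willard}.\footnote{The construction can be made deterministic in the usual way. Let $\ell=\lceil\log_2(U+1)\rceil$, put only every $\ell^2$-th key into Willard's trie, and finish each query by binary search. The $N=O(t/\ell)$ trie nodes go into the dictionary of~\cite{HMP}, which has linear space, constant query time, and construction time $O(N\log N)=O(t)$.}
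\end{itemize}

\section{Subexpressions as Cuts}\label{sec:cuts}
We first describe the transitions that cross the boundary of a subexpression. A node inherits the $\first$ set of a child either entirely or not at all, and the same goes for $\last$. Induction along a path gives the following.

\begin{observation}\label{obs:inherit}
If $u$ is an ancestor of $v$, then $\first(u)\cap\Pos(v)$ is $\emptyset$ or $\first(v)$, and $\last(u)\cap\Pos(v)$ is $\emptyset$ or $\last(v)$.
\end{observation}

Let $\exit(v)$ be the set of positions outside $\Pos(v)$ that lie in $\follow(p)$ for some $p\in\Pos(v)$.

\begin{lemma}\label{lem:cut}
Let $v$ be a node and $p$ a position.
\begin{enumerate}[(i)]
\item If $p\notin\Pos(v)$, then $\follow(p)\cap\Pos(v)$ is $\emptyset$ or $\first(v)$.
\item If $p\in\Pos(v)$, then $\follow(p)\setminus\Pos(v)$ is $\exit(v)$ when $p\in\last(v)$, and $\emptyset$ otherwise.
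\end{enumerate}
\end{lemma}
\begin{proof}
A pair with exactly one member in $\Pos(v)$ can only be generated by a proper ancestor of $v$. Consider the products $A\times B$ that these ancestors generate. A child of such an ancestor either is an ancestor of $v$ or shares no position with $v$. By Observation~\ref{obs:inherit}, $A\cap\Pos(v)$ is therefore $\emptyset$ or $\last(v)$, and $B\cap\Pos(v)$ is $\emptyset$ or $\first(v)$.

The set in (i) is a union of sets $B\cap\Pos(v)$, which proves (i). The set in (ii) is the union of $B\setminus\Pos(v)$ over the products with $p\in A$. There are no such products if $p\notin\last(v)$, and they are the same products for all $p\in\last(v)$. This proves (ii).
\end{proof}

We never store these sets. We only test membership in them, essentially as in~\cite{GMS}.

\begin{lemma}\label{lem:test}
After $O(m)$ time and space preprocessing, we can test in constant time whether a position $q$ belongs to a given set $\first(v)$, $\last(v)$, $\follow(p)$, or $\exit(v)$.
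\end{lemma}
\begin{proof}
Prepare the tree for $\lca$ queries. For each node $v$, record the interval $\Pos(v)$, whether $v$ is nullable, and its lowest $\ast$-ancestor.

For $\first$, delete the edge from a $\odot$-node to its right child whenever the left child is not nullable, and label each node with its component in the resulting forest. Then $q\in\first(v)$ iff $q\in\Pos(v)$ and $q$ and $v$ have the same label. The test for $\last$ is symmetric.

For $\follow$, note that the only $\odot$-node that can generate $(p,q)$ is $\lca(p,q)$. If a $\ast$-node generates $(p,q)$, then it is an ancestor of $\lca(p,q)$, and by Observation~\ref{obs:inherit} the lowest $\ast$-ancestor of $\lca(p,q)$ generates $(p,q)$ too. So we check these two nodes with the tests for $\first$ and $\last$.

Finally, $\exit(v)$ is empty if $\Pos(v)$ is. Otherwise Lemma~\ref{lem:cut}(ii) gives $\exit(v)=\follow(r)\setminus\Pos(v)$, where $r$ is the largest position of $\Pos(v)$.
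\end{proof}

\section{Skeletons and Transition Decompositions}\label{sec:skeleton}
Call a node \emph{branching} for a nonempty set $W$ of positions if it has two children and both have a descendant in $W$. The paths from $W$ to the root form a tree with $|W|$ leaves, so exactly $|W|-1$ nodes are branching for $W$.

Fix a character $\alpha$ with $m_\alpha=|\Pos_\alpha|\geq 1$. The \emph{skeleton} $T_\alpha$ consists of the $\alpha$-positions and the nodes that are branching for $\Pos_\alpha$, with the ancestor relation of $R$. It is a binary tree with $2m_\alpha-1$ nodes. For the root $v$ of $T_\alpha$, let $\tops(v)$ be the root of $R$. If $v$ has the children $u$ and $w$ in $T_\alpha$, let $\tops(u)$ and $\tops(w)$ be the children of $v$ in $R$ that are ancestors of $u$ and $w$, respectively. Thus
\begin{equation}\label{eq:split}
\Pos(v) \text{ is the disjoint union of } \Pos(\tops(u)) \text{ and } \Pos(\tops(w)).
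\end{equation}
Going up from a node $v\in T_\alpha$ to $\tops(v)$ we meet no further branching node, and hence
\begin{equation}\label{eq:same}
\Pos(\tops(v))\cap\Pos_\alpha=\Pos(v)\cap\Pos_\alpha .
\end{equation}

For an arbitrary position $p$, let $\home(p)$ be the lowest node $v\in T_\alpha$ with $p\in\Pos(\tops(v))$. With each $v\in T_\alpha$ we associate the two sets
$$\In(v)=\first(v)\cap\Pos_\alpha \qquad\text{and}\qquad \Out(v)=\exit(\tops(v))\cap\Pos_\alpha .$$
At a leaf we have $\In(v)=\{v\}$, and at the root of $T_\alpha$ we have $\Out(v)=\emptyset$. We say that a set $Z$ is a \emph{selection} from two disjoint sets $X$ and $Y$ if $Z$ is one of $\emptyset$, $X$, $Y$, and $X\cup Y$.

\begin{lemma}\label{lem:decomp}
Let $v$ be a node of $T_\alpha$. If it is internal, let $u$ and $w$ be its children in $T_\alpha$, in either order.
\begin{enumerate}[(i)]
\item If $v$ is internal, then $\In(v)$ is a selection from $\In(u)$ and $\In(w)$.
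\item If $v$ is internal, then $\Out(u)$ is a selection from $\In(w)$ and $\Out(v)$.
\item If $v=\home(p)$, then $\delta(p,\alpha)$ is a selection from $\In(v)$ and $\Out(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we use \eqref{eq:split} and \eqref{eq:same} to divide the relevant $\alpha$-positions into two disjoint groups.

(i) Every $\alpha$-position in $\Pos(v)$ lies in $\Pos(u)$ or in $\Pos(w)$. By Observation~\ref{obs:inherit}, $\In(v)$ meets the first group in $\emptyset$ or $\In(u)$, and the second in $\emptyset$ or $\In(w)$.

(ii) Pick $r\in\last(\tops(u))$. Then $\Out(u)=\delta(r,\alpha)\setminus\Pos(\tops(u))$ by Lemma~\ref{lem:cut}(ii). The $\alpha$-positions outside $\Pos(\tops(u))$ are those in $\Pos(w)$ and those outside $\Pos(\tops(v))$. Since $r\notin\Pos(w)$ and $r\in\Pos(\tops(v))$, Lemma~\ref{lem:cut} shows that $\delta(r,\alpha)$ meets the first group in $\emptyset$ or $\In(w)$, and the second in $\emptyset$ or $\Out(v)$.

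(iii) Every $\alpha$-position lies in $\Pos(v)$ or outside $\Pos(\tops(v))$. The set $\delta(p,\alpha)$ meets the first group in $\emptyset$ or $\In(v)$. This is trivial if $v$ is a leaf. Otherwise $p\notin\Pos(v)$, by \eqref{eq:split} and the definition of $\home(p)$, and Lemma~\ref{lem:cut}(i) applies. Since $p\in\Pos(\tops(v))$, Lemma~\ref{lem:cut}(ii) shows that $\delta(p,\alpha)$ meets the second group in $\emptyset$ or $\Out(v)$.
\end{proof}

As an example, take $\#_0\odot((a_1b_2)^\ast\odot(c_3^\ast\odot(a_4|a_5)))$, with the positions as subscripts, and let $\alpha=a$. The skeleton has the leaves $1,4,5$ and the internal nodes $x=\lca(1,4)$ and $y=\lca(4,5)$. Here $\tops(1)$ is the subexpression $(a_1b_2)^\ast$, and we have $\In(x)=\{1,4,5\}$ and $\In(y)=\Out(1)=\{4,5\}$. The homes of the positions $0,1,2,3$ are $x,1,1,y$, and
$$\delta(0,a)=\In(x),\qquad \delta(1,a)=\emptyset,\qquad \delta(2,a)=\In(1)\cup\Out(1),\qquad \delta(3,a)=\In(y).$$

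\section{State-Set Transitions by Graph Search}\label{sec:search}
We now turn Lemma~\ref{lem:decomp} into an algorithm. Statements (i) and (ii) define a graph, and statement (iii) tells us where to start searching it.

\subsection{Data Structure}\label{sec:ds}
We store the structure of Lemma~\ref{lem:test} once. For each character $\alpha$ that occurs in $R$, we store $T_\alpha$ with the nodes $\tops(v)$, and the following two components.
\begin{itemize}
\item A directed acyclic graph $G_\alpha$. Its sinks are the $\alpha$-positions, and every other vertex has two outgoing edges. A vertex \emph{represents} the set of sinks that it can reach, and it stores one of them as its \emph{sample}. Each set $\In(v)$ and $\Out(v)$ has a pointer to a vertex that represents it, or a null pointer if the set is empty.

\item A partition of $\{0,\ldots,m\}$ into $O(m_\alpha)$ intervals, on each of which $\home$ is constant. We keep the sorted list $H_\alpha$ of their left endpoints, each with its home. Thus $\home(p)$ is found by one predecessor query in $H_\alpha$.
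\end{itemize}

When Lemma~\ref{lem:decomp} expresses $Z$ as a selection from $X$ and $Y$, the \emph{parts} of $Z$ are those of $X$ and $Y$ that are nonempty and contained in $Z$. The set $Z$ is the union of its parts. Since $X$ and $Y$ are disjoint, a nonempty one is a part exactly when its sample lies in $Z$. Hence, once $X$ and $Y$ have their pointers, Lemma~\ref{lem:test} finds the parts of $Z$ in constant time.

\paragraph{Preprocessing}
One scan of $R$ lists every set $\Pos_\alpha$ in sorted order $q_1<q_2<\cdots$. The inorder sequence of $T_\alpha$ is $q_1,\lca(q_1,q_2),q_2,\lca(q_2,q_3),\ldots$, and in each subtree of $T_\alpha$ the root is the unique node of least depth in $R$. So $T_\alpha$ is the Cartesian tree of this sequence by depth, which the usual stack algorithm builds in $O(m_\alpha)$ time~\cite{GBT}.

By \eqref{eq:split}, the positions with home $v$ are $\Pos(\tops(v))$ if $v$ is a leaf and $\Pos(\tops(v))\setminus\Pos(v)$ otherwise. This gives at most two intervals per node, and a left-to-right traversal of $T_\alpha$ produces them in sorted order.

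To build $G_\alpha$, we start with the sinks, which represent the sets $\In(v)$ of the leaves, and with a null pointer for the set $\Out(v)$ of the root. We process the remaining sets $\In(v)$ bottom-up by Lemma~\ref{lem:decomp}(i), and then the remaining sets $\Out(v)$ top-down by Lemma~\ref{lem:decomp}(ii). For each such set $Z$ we find its parts and proceed as follows.
\begin{itemize}
\item If $Z$ has no part, its pointer is null.
\item If $Z$ has one part, we copy the pointer of that part.
\item If $Z$ has two parts, we \emph{create} a vertex for $Z$, with edges to the vertices of the two parts and with the sample of either one.
\end{itemize}
By induction, every nonempty set points to a vertex that represents it. Each set takes constant time, so the character $\alpha$ costs $O(m_\alpha)$ time and space. The sum over all characters is $O(m)$.

\subsection{Computing a State-Set Transition}
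Let $S$ be a nonempty set of states. If $\alpha$ does not occur in $R$, then $\delta(S,\alpha)$ is empty. Otherwise we do the following.
\begin{enumerate}
\item\label{step:home} \emph{Locate:} For each $p\in S$, find $\home(p)$ by a predecessor query in $H_\alpha$.
\item\label{step:parts} \emph{Select:} For each $p\in S$, find the parts of $\delta(p,\alpha)$ given by Lemma~\ref{lem:decomp}(iii).
\item\label{step:search} \emph{Search:} Run one graph search in $G_\alpha$ from the vertices of all these parts, marking vertices so that none is visited twice. Report the visited sinks, and unmark the visited vertices.
\end{enumerate}

\paragraph{Correctness}
The sinks that can be reached from the vertices selected for $p$ form the set $\delta(p,\alpha)$. The search therefore reports exactly the states of $\delta(S,\alpha)$, each of them once.

\paragraph{Complexity}
Step~\ref{step:parts} takes $O(|S|)$ time. Step~\ref{step:search} takes $O(|S|)$ time plus constant time per visited vertex. The next lemma bounds the number of these vertices.

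\begin{lemma}\label{lem:count}
The search visits $O(|S|+|\delta(S,\alpha)|)$ vertices.
\end{lemma}
\begin{proof}
Let $W=S\cup\delta(S,\alpha)$. The search visits $|\delta(S,\alpha)|$ sinks. Every other vertex was created for one of the sets $\In(v)$, $\Out(u)$, and $\Out(w)$, where $v$ is a node of $T_\alpha$ with children $u$ and $w$. Charge the vertex to $v$. We show that if the vertex is visited, then $v$ is branching for $W$, i.e., both $\Pos(\tops(u))$ and $\Pos(\tops(w))$ meet $W$. It follows that at most $3(|W|-1)$ such vertices are visited.

\medskip\noindent\textbf{Case 1: The vertex was created for $\In(v)$.}
Its two parts $\In(u)\subseteq\Pos(\tops(u))$ and $\In(w)\subseteq\Pos(\tops(w))$ are nonempty. The search reports both, so they lie in $W$.

\medskip\noindent\textbf{Case 2: The vertex was created for $\Out(u)$.}
(The case of $\Out(w)$ is symmetric.) Its part $\In(w)$ is nonempty and is reported, so $\Pos(\tops(w))$ meets $W$. For the other side, let $p\in S$ be a state from whose selected vertices the search reaches this vertex. By the construction of $G_\alpha$, we arrive at $\Out(u)$ by starting from $\delta(p,\alpha)$ and repeatedly passing to a part. The parts of an $\In$-set are $\In$-sets, so this chain uses only $\Out$-sets. It therefore begins with $\Out(\home(p))$ and moves to the parent in $T_\alpha$ in each step. Hence $u$ is an ancestor of $\home(p)$, and $p\in\Pos(\tops(\home(p)))\subseteq\Pos(\tops(u))$.
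\end{proof}

Altogether, we have shown the following.

\begin{lemma}\label{lem:reduction}
After $O(m)$ time and space preprocessing, $\delta(S,\alpha)$ can be computed with one batch of $|S|$ predecessor queries in $H_\alpha$ and $O(|S|+|\delta(S,\alpha)|)$ additional time.
\end{lemma}

\section{Batching the Predecessor Queries}\label{sec:batch}
Lemma~\ref{lem:reduction} already gives the matching time $O(\Delta\log\log m+n+m)$. To get the sharper factor we use the buckets of~\cite{BG}, and we add a radix sort so that the queries may come in any order.

\begin{lemma}\label{lem:batch}
A sorted list $H\subseteq\{0,\ldots,m\}$ of $t$ integers with $0\in H$ can be preprocessed in $O(t)$ time and space so that any $k\geq 1$ predecessor queries from $\{0,\ldots,m\}$ are answered in $O(k\,\lambda(m/k))$ total time.
\end{lemma}
\begin{proof}
Cut $\{0,\ldots,m\}$ into at most $t$ buckets of width $\lfloor m/t\rfloor+1$. For each bucket, store a predecessor structure on the offsets of its entries, and store the last entry of $H$ before the bucket. This takes $O(t)$ time and space, and it answers a single query in $O(\lambda(m/t))$ time.

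If $k\leq t$, then $\lambda(m/t)\leq\lambda(m/k)$. If $k\leq\sqrt m$, then $\lambda(m/t)\leq\lambda(m)\leq\lambda(\sqrt m)+1\leq\lambda(m/k)+1$. In both cases we answer the queries one by one. Otherwise $k>t$ and $k>\sqrt m$. We then sort the queries by two passes of radix sort in base $\lfloor\sqrt m\rfloor+1$ and merge them with $H$, in $O(k+\sqrt m+t)=O(k)$ time.
\end{proof}

The lists $H_\alpha$ have total length $O(m)$, so we can apply Lemma~\ref{lem:batch} to all of them in $O(m)$ time and space. With Lemma~\ref{lem:reduction}, this proves Theorem~\ref{thm:step}.

For Theorem~\ref{thm:main}, we compute $S_1,S_2,\ldots$ by Theorem~\ref{thm:step}, keeping only the two most recent sets. We reject as soon as a set is empty. Otherwise we use Lemma~\ref{lem:test} to check whether $S_n$ meets the $\last$ set of the root. The space is $O(m)$. Let $I=\{i\mid S_i\neq\emptyset\}$. The time is $O(n+m+\Delta+\sum_{i\in I}|S_i|\,\lambda(m/|S_i|))$, and Jensen's inequality with the weights $|S_i|/\Delta$ gives
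$$
\sum_{i\in I}|S_i|\,\lambda\!\left(\frac{m}{|S_i|}\right)
\;\leq\;\Delta\,\lambda\!\left(\frac{|I|\,m}{\Delta}\right)
\;\leq\;\Delta\,\lambda\!\left(\frac{2nm}{\Delta}\right)
\;=\;O\!\left(\Delta\log\log\frac{nm}{\Delta}\right).
$$
Since $\lambda\geq 1$, this bound also absorbs the term $\Delta$, and Theorem~\ref{thm:main} follows.

\begin{thebibliography}{99}

\bibitem{ASU} A.~V. Aho, R.~Sethi, and J.~D. Ullman. \emph{Compilers: Principles, Techniques, and Tools}. Addison-Wesley, 1986.

\bibitem{BI} A.~Backurs and P.~Indyk. Which regular expression patterns are hard to match? In \emph{Proc.\ FOCS}, 2016.

\bibitem{BFC} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In \emph{Proc.\ LATIN}, 2000.

\bibitem{BG} P.~Bille and I.~L. G{\o}rtz. Sparse regular expression matching. In \emph{Proc.\ SODA}, 2024. arXiv:1907.04752.

\bibitem{BG2026} P.~Bille and I.~L. G{\o}rtz. Faster regular expression matching via two-dimensional tabulation. arXiv:2611.04852, 2026.

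\bibitem{BP} M.~Boja\'nczyk and P.~Parys. XPath evaluation in linear time. \emph{J.\ ACM}, 58(4), 2011.

\bibitem{CP} C.-H. Chang and R.~Paige. From regular expressions to DFA's using compressed NFA's. \emph{Theoret.\ Comput.\ Sci.}, 178, 1997.

\bibitem{Cunningham} W.~H. Cunningham. Decomposition of directed graphs. \emph{SIAM J.\ Algebraic Discrete Methods}, 3(2), 1982.

\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J.\ ACM}, 31(3), 1984.

\bibitem{GBT} H.~N. Gabow, J.~L. Bentley, and R.~E. Tarjan. Scaling and related techniques for geometry problems. In \emph{Proc.\ STOC}, 1984.

\bibitem{Glushkov} V.~M. Glushkov. The abstract theory of automata. \emph{Russian Math.\ Surveys}, 16(5), 1961.

\bibitem{GM} B.~Groz and S.~Maneth. Efficient testing and matching of deterministic regular expressions. \emph{J.\ Comput.\ Syst.\ Sci.}, 89, 2017.

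\bibitem{GMS} B.~Groz, S.~Maneth, and S.~Staworko. Deterministic regular expressions in linear time. In \emph{Proc.\ PODS}, 2012.

\bibitem{HMP} T.~Hagerup, P.~B. Miltersen, and R.~Pagh. Deterministic dictionaries. \emph{J.\ Algorithms}, 41(1), 2001.

\bibitem{HT} D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM J.\ Comput.}, 13(2), 1984.

\bibitem{MY} R.~McNaughton and H.~Yamada. Regular expressions and state graphs for automata. \emph{IRE Trans.\ Electronic Computers}, 9(1), 1960.

\bibitem{PZC} J.-L. Ponty, D.~Ziadi, and J.-M. Champarnaud. A new quadratic algorithm to convert a regular expression into an automaton. In \emph{Proc.\ Workshop on Implementing Automata}, 1996.

\bibitem{Thompson} K.~Thompson. Regular expression search algorithm. \emph{Commun.\ ACM}, 11(6), 1968.

\bibitem{Willard} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Inform.\ Process.\ Lett.}, 17(2), 1983.

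\end{thebibliography}

\end{document}
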